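\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[An exponential $H$-theorem for the Landau equation]{An exponential $H$-theorem for large solutions of the Landau equation in a bounded domain}
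\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Landau equation with Coulomb potential in a smooth bounded domain with Maxwell reflection at the wall. We prove that a suitable weak solution of arbitrary size converges exponentially fast to the Maxwellian in relative entropy, provided only that its mass density stays bounded in $L^p$ for one large, finite $p$. No smoothness, positivity, temperature or moment bound is assumed. The first step is an $L^2$ estimate for a bounded function of the solution. It needs no hypothesis on the density, and it bounds explicitly the time spent away from equilibrium. The second step fills the vacuum by De Giorgi's method, and then controls the entropy carried by the cold, fast and dense parts of the gas.
\end{abstract}

\maketitle

\section{Introduction}

We study the Landau equation with Coulomb potential,
\begin{equation}\label{landau}
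\cT F:=\partial_tF+v\cdot\nabla_xF=\nabla_v\cdot\int_{\R^3}\phi(v-v_*)\,[F_*\nabla F-F\nabla F_*]\,dv_*,\qquad
\phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\end{equation}
Here $F(t,x,v)\ge0$, $F_*=F(t,x,v_*)$, and $x$ lies in a bounded, connected, smooth open set $\Omega\subset\R^3$ with outward normal $n$. We do not assume that $\Omega$ is convex. Put
\[
\mu(v)=(2\pi)^{-3/2}\exp(-|v|^2/2),\qquad h=F/\mu,\qquad \rho=\int_{\R^3}F\,dv,\qquad \jv=(1+|v|^2)^{1/2}.
\]
At each point of $\pO$, $d\omega=\sqrt{2\pi}\,\mu\,(v\cdot n)_+dv$ is a probability measure. The trace $\gamma h$ of $h$ obeys Maxwell's law with an accommodation coefficient $\alpha\in(0,1]$:
\begin{equation}\label{bc}
\gamma h(v)=(1-\alpha)\,\gamma h\big(v-2(v\cdot n)n\big)+\alpha\bar h\quad\text{for }v\cdot n<0,\qquad \bar h:=\int\gamma h\,d\omega .
\end{equation}
The case $\alpha=1$ is diffuse reflection. By scaling we have normalized the wall temperature, and we take the total mass to be $|\Omega|$. The equilibrium is then $\mu$.

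Define the local and the total relative entropy by
\[
E(h)=h\log h-h+1,\qquad e(t,x)=\int_{\R^3}E(h)\mu\,dv,\qquad H(t)=\int_\Omega e\,dx .
\]
Let $\xi=\nabla_v\log h$, with $\xi=0$ where $h=0$. For a vector field $Z(v)$ set
\begin{equation}\label{defQ}
\cQ[Z]=\frac12\iint FF_*\,\phi(v-v_*)(\xi-\xi_*)\cdot(Z-Z_*)\,dv\,dv_* .
\end{equation}
The collision operator tested against a function $\psi$ equals $-\cQ[\nabla_v\psi]$. The entropy dissipation in the gas, at the wall (see \cite{DG}), and in total is
\[
\cD=\cQ[\xi],\qquad \cD_\partial=\frac{\alpha}{\sqrt{2\pi}}\int\gamma h\log\frac{\gamma h}{\bar h}\,d\omega,\qquad D(t)=\int_\Omega\cD\,dx+\int_{\pO}\cD_\partial\,dS .
\]
For a time interval $I$ we write $H_I=\esssup_IH$ and $D_I=\int_ID\,dt$. The symbol $\iiint$ denotes integration over $(0,\infty)\times\Omega\times\R^3$, and $\iiint_\partial$ over $(0,\infty)\times\pO\times\R^3$.

\begin{definition}\label{def}
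Let $F_0\ge0$ have mass $|\Omega|$ and relative entropy $H_0<\infty$. A function $F\ge0$ with $F(t)\rightharpoonup F_0$ as $t\to0$ is an \emph{entropy solution} of \eqref{landau}, \eqref{bc} if the following hold.
\begin{enumerate}
\item[(i)] $F(t)$ has mass $|\Omega|$ for a.e.\ $t$, and $\sqrt{F}(t,x,\cdot)\in H^1_{\rm loc}(\R^3)$ for a.e.\ $(t,x)$.
\item[(ii)] There is a function $\gamma h\ge0$ satisfying \eqref{bc}, with $\bar h\in L^1_{\rm loc}((0,\infty)\times\pO)$.
\item[(iii)] $H(t)+D_{(0,t)}\le H_0$ for a.e.\ $t$.
\item[(iv)] For every convex $\Phi\in C^2_c([0,\infty))$ and every nonnegative $\psi\in C_c^\infty((0,\infty)\times\overline\Omega\times\R^3)$,
\begin{equation}\label{renorm}
\nu_\Phi(\psi):=\iiint\Phi(h)\,\mu\,\cT\psi-\iiint_\partial\Phi(\gamma h)\,\psi\,\mu\,v\cdot n-\iint\cQ\big[\nabla_v(\Phi'(h)\psi)\big]\,dx\,dt\ge0 .
\end{equation}
\end{enumerate}
An entropy solution is \emph{suitable} if two more conditions hold. First, $H(t)+D_{(s,t)}\le H(s)$ for a.e.\ $s<t$. Second, \eqref{renorm} remains true, whenever its terms converge absolutely, for smooth $\Phi(v,h)$ that are convex in $h$ and affine in $h$ for large $h$, locally uniformly in $v$. Here $\Phi'$ means $\partial_h\Phi$.
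\end{definition}

Rapidly decaying classical solutions are suitable, with $\nu_\Phi=0$. In general $\nu_\Phi$ is a nonnegative defect measure, as for the renormalized solutions of \cite{V96,AV}. The choice $\Phi=\pm h$ shows that a suitable solution is an $H$-solution in the sense of \cite{V98}. The regularity in (i) is a consequence of $\cD<\infty$, see \cite{De}. Our main result is the following.

\begin{theorem}[Main results]\label{main}
There is an absolute constant $p<\infty$ such that the following holds for all $\Omega$, $\alpha$ and $F_0$.
\begin{enumerate}
\item Let $F$ be a suitable entropy solution such that
\begin{equation}\label{dens}
\sup_{s\ge0}\int_s^{s+1}\!\!\int_\Omega\rho^{p}\,dx\,dt\le K .
\end{equation}
Then there are $\lambda,C>0$, depending only on $\Omega$, $\alpha$ and $K$, such that for a.e.\ $t>0$
\begin{equation}\label{expdecay}
\frac{1}{2|\Omega|}\|F(t)-\mu\|_{L^1}^2\le H(t)\le H_0\exp\big(-\lambda(t-t_*)\big),\qquad t_*=\exp\big(C(1+H_0)\big).
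\end{equation}
\item Let $F$ be any entropy solution. Then $F(t)\to\mu$ in $L^1(\Omega\times\R^3)$ as $t\to\infty$ outside a null set. Moreover, with $C=C(\Omega,\alpha)$ and for every $0<\eps\le1$,
\begin{equation}\label{logdecay}
\big|\{t>0:\ \|F(t)-\mu\|_{L^1}>\eps\}\big|\le\exp\big(C(1+H_0)/\eps\big).
\end{equation}
\end{enumerate}
\end{theorem}

Thus concentration of mass in space is the only possible obstruction to exponential relaxation. In part (1) the solution and its density may be unbounded, the initial datum may contain vacuum, and nothing is assumed about temperature or velocity tails. The rate $\lambda$ does not depend on the size of the datum. No step of the proof argues by contradiction and compactness.

The Landau equation near a Maxwellian was solved in a periodic box by Guo \cite{G}. Solutions of kinetic diffusion equations are not smooth at the grazing set of a wall \cite{HJV}. With this in mind, Kim, Guo and Hwang \cite{KGH} built an $L^2\to L^\infty$ framework that avoids high Sobolev norms, and their paper is our starting point. Small data results in domains are now available for specular reflection \cite{GHJO,DGY}, Maxwell reflection \cite{CM}, in-flow and diffuse reflection \cite{OW}, and non-isothermal walls \cite{KS}.

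Much less is known far from equilibrium. Desvillettes and Villani \cite{DV,V09} obtained the rate $O(t^{-\infty})$ for solutions that are bounded in all weighted Sobolev spaces and have a Gaussian lower bound. For hard spheres on the torus this was improved to an exponential rate in \cite{GMM}. For some potentials such smoothness follows from bounds on hydrodynamic quantities \cite{HS,IS}. This is not known for the Coulomb potential, and smoothness cannot be expected at a diffusely reflecting wall. For the cutoff Boltzmann equation, Arkeryd and Nouri \cite{AN} proved convergence without a rate under diffuse reflection. Exponential convergence on the torus under a weighted $L^1_vL^\infty_x$ bound is proved in \cite{HJKLP}; see also \cite{Lee} for constructive entropy estimates at low regularity.

The closest result for \eqref{landau} is Theorem 1.2 of Carrapatoso and Mischler \cite{CM}. It assumes a weighted $L^\infty$ bound on $F$, a positive lower bound on $\rho$, and a polynomial rate of convergence in $L^1$. It then improves that rate, in the Coulomb case at best to $\exp(-\lambda t^{2/3})$. In Theorem \ref{main} convergence is a conclusion, and the two pointwise bounds are replaced by \eqref{dens}. The rate \eqref{expdecay} is also faster than the rate $\exp(-\lambda t^{2/3})$ stated for small data and reflecting walls in the main theorems of \cite{CM,OW}.

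\begin{remark}
Theorem \ref{main} is an a priori estimate, like the large data results on rates just quoted. We do not construct global entropy solutions in a domain, and we do not prove that \eqref{dens} holds for large data. The exponent $p$ given by the proof is large, and we have not tried to optimize it.
\end{remark}

The proof has three steps. We never compare $F$ with a local Maxwellian, whose parameters we could not control. We use instead that, when the dissipation is small, bounded functions of $h$ are almost transported freely and are almost independent of $v$ at the wall. Let
\[
\beta(h)=(1-h/4)_+^3 .
\]
The first step, in Section \ref{sec:L2}, is an estimate that is linear in both the entropy and its dissipation, for solutions of any size.

\begin{theorem}\label{thmL2}
There are an absolute constant $\kappa\in(0,1)$ and a constant $C=C(\Omega,\alpha)$ with the following property. Let $F$ be an entropy solution and let $I\subset(0,\infty)$ be an interval of length $S\ge C$. Then there are $c\in[0,1]$ and a unit interval $J\subset I$, at distance at least $20$ from the endpoints of $I$, such that
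\[
\int_J\iint(\beta(h)-c)^2\mu\,dv\,dx\,dt\le C\big(S^{-\kappa}H_I+S\,D_I\big).
\]
\end{theorem}

This gives part (2) in Section \ref{sec:L1}. It says nothing about the entropy stored where $h$ is large. A small, very cold cloud can store a fixed amount of entropy, and it dissipates only if warm particles are present at the same place. The second step, in Section \ref{sec:lower}, shows that they are present everywhere.

\begin{theorem}\label{thmlower}
Let $F$ be an entropy solution satisfying \eqref{dens} with $p\ge200$. There is $\eps_0=\eps_0(\Omega,K)>0$ such that, if $s\ge1$ and $\int_{s-1}^{s+2}\|F-\mu\|_{L^1}dt\le\eps_0$, then for a.e.\ $(t,x)\in(s,s+1)\times\Omega$
\begin{equation}\label{lower}
h(t,x,\cdot)\ge\tfrac14\ \text{ a.e.\ on }B(v_0,\tfrac12),\ \text{ for some }v_0\text{ with }|v_0|=2 .
\end{equation}
\end{theorem}

Fast particles hardly collide, but they reach the wall quickly, and this compensates for the absence of a spectral gap. Turning this observation into an estimate produces errors that are superlinear in $\rho$. The third step, in Section \ref{sec:large}, shows that such errors are still linear in the entropy.

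\begin{theorem}\label{thmdense}
Let $F$ be a suitable entropy solution satisfying \eqref{dens}, where $p$ is a sufficiently large absolute constant. Let $s\ge2$ and $I=(s-2,s+3)$. If \eqref{lower} holds a.e.\ in $(s,s+1)\times\Omega$, then
\[
\int_s^{s+1}\!\!\int_\Omega\rho^3\,\one_{\rho>6}\,dx\,dt\le C(\Omega,\alpha,K)\,(H_I+D_I).
\]
\end{theorem}

Several tools are adapted from earlier work. The dissipation is used to control velocity derivatives as in \cite{Li,De}. Velocity averages are estimated by the commutator method of Jabin, Lin and Tadmor \cite{JLT}. The multiplier $x\cdot v/\jv$ goes back to Lions and Perthame \cite{LP}; see also \cite{CM}. Following particles from wall to wall is classical for the collisionless gas \cite{AN,AG}. De Giorgi's method for kinetic equations is developed in \cite{GIMV} and used in \cite{KGH}, although here the diffusion matrix has neither an upper nor a lower bound. All the estimates that we need are proved below.

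\section{Basic Estimates}\label{sec:basic}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\Omega$ and $\alpha$. We fix a smooth nonincreasing $\theta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\theta_R(v)=\theta(|v|/R)$.

\subsection{The collision operator}
In this subsection $(t,x)$ is fixed, $\sqrt F\in H^1_{\rm loc}$, and $e+\cD<\infty$. We use freely that
\[
(\sqrt h-1)^2\le E(h),\qquad\min\{|h-1|,|h-1|^2\}\lesssim E(h),\qquad h\log h\lesssim E(h)\ \text{ for }h\ge2,
\]
and that $\int F\jv^2dv\lesssim1+e$. Split $G=F-\mu$ into $G_1=G\one_{h\le2}$ and $G_2=G\one_{h>2}$. Then
\[
|G_1|\le\mu,\qquad\|G_1\|_{L^1}\lesssim e^{1/2},\qquad\|G_2\|_{L^1}\lesssim e .
\]
Let $\sigma=\sigma_F=\phi*F$ and $a=a_F=\nabla\cdot\sigma_F+\sigma_Fv$. Since $\tr\sigma=2|\cdot|^{-1}*F$, every function $Z$ satisfies
\begin{equation}\label{trace}
\int|Z|^2\tr\sigma\,dv\lesssim\|Z\|_{L^2}^2+e\,\sup_{v_*}\int\frac{|Z|^2}{|v-v_*|}\,dv .
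\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|\cQ[Z]|^2\le\cD\,\cN[Z],\qquad\cN[Z]:=\frac12\iint FF_*\,\phi\,(Z-Z_*)\cdot(Z-Z_*)\le2\int F\sigma Z\cdot Z .
\end{equation}
When the last integral is finite, $\cQ[Z]=\int \mathcal J\cdot Z\,dv$, where
\begin{equation}\label{flux}
\mathcal J=\int FF_*\,\phi\,(\xi-\xi_*)\,dv_*=F\sigma\xi-Fa=\mu(\sigma\nabla h-ha).
\end{equation}
To obtain the second expression, insert $\theta_R(v_*)$, integrate by parts using $\phi(z)z=0$, and let $R\to\infty$. We have $a_\mu=0$ and $\partial_{ij}\phi^{ij}=-8\pi\delta_0$, so that $a_F=a_G$ and
\begin{equation}\label{diva}
\nabla\cdot(\mu a)=\mu(-8\pi F+\tr\sigma_F-\sigma_Fv\cdot v)=\mu(-8\pi G+\tr\sigma_G-\sigma_Gv\cdot v).
\end{equation}
Note that $F\in L^3_{\rm loc}$ and hence $\sigma\in W^{2,3}_{\rm loc}$. This justifies the integrations by parts below. Finally put
\[
\mathfrak d(v)=\int FF_*\,\phi\,(\xi-\xi_*)\cdot(\xi-\xi_*)\,dv_*,\qquad\cP=\cD+e+\rho^3\one_{\rho>6},
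\]
so that $\int\mathfrak d\,dv=2\cD$.

\begin{lemma}\label{fisher}
For every $\Lambda\ge1$,
\[
\int_{\{F\le\Lambda\jv^{-10}\}}F\sigma\xi\cdot\xi\,dv\lesssim\Lambda(\cD+e).
\]
\end{lemma}

\begin{proof}
Let $N(v)=\Lambda\jv^{-10}/\mu$. We may assume that $\Lambda$ is so large that $N\ge4\exp(|v|^2/4)$. Since $|\mathcal J\cdot\xi|^2\le\mathfrak d\,F\sigma\xi\cdot\xi$, \eqref{flux} gives
\[
F\sigma\xi\cdot\xi\le\mathfrak d+2\mu\,a\cdot\nabla h .
\]
Let $\Theta(v,h)=\int_1^h\theta(r/N)\,dr$, and let $\Theta_v$ be its gradient at fixed $h$. Then
\[
|\Theta|\le\min\{|h-1|,2N\},\qquad|\Theta_v|\lesssim\jv N\one_{h\ge N},\qquad\theta(h/N)\nabla h=\nabla[\Theta(v,h(v))]-\Theta_v .
\]
Also $|a|\lesssim\jv\,k*|G|$ with $k(z)=|z|^{-1}+|z|^{-2}$. Multiply by $\theta(h/N)\theta_R$, integrate by parts and let $R\to\infty$. The term containing $\nabla\theta_R$ tends to zero because $|\Theta|\mu\lesssim\Lambda\jv^{-10}$. By \eqref{diva}, the integral in the statement is at most a constant times
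\[
\cD+\int|\Theta|\mu|G|+\int|\Theta|\mu\jv^2\,(|\cdot|^{-1}*|G|)+\int\mu N\jv^2\one_{h\ge N}\,(k*|G|).
\]
We have $|\Theta|\mu\jv^6\lesssim\Lambda\min\{1,|h-1|\}$. Hence the first integral and $\int\Theta^2\mu^2\jv^6$ are both $O(\Lambda e)$. In the other two integrals, the contribution of $G_2$ is at most
\[
C\Lambda\|G_2\|_{L^1}\sup_{v_*}\int\jv^{-8}k(v-v_*)\,dv\lesssim\Lambda e .
\]
By the Cauchy--Schwarz inequality, $G_1$ contributes at most $C\|G_1\|_{L^1}(\int\Theta^2\mu^2\jv^6)^{1/2}\lesssim\Lambda e$ to the second integral. Since $k*|G_1|\lesssim1$, it contributes at most $C\int F\jv^2\one_{h\ge N}\lesssim\int F\log h\,\one_{h\ge4}\lesssim e$ to the third.
\end{proof}

In particular, the last term of \eqref{renorm} converges absolutely when $\Phi$ has compact support.

\begin{lemma}\label{bounded}
Let $\Phi\in C^2$ be constant on $[4,\infty)$, with $|\Phi'|+|\Phi''|\lesssim1$. Then
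\[
\big|\cQ[\nabla(\Phi'(h)\psi)]\big|\lesssim\|\psi\|_{W^{1,\infty}}\,\cD^{1/2}(\cD+e)^{1/2}+\cD^{1/2}\|\Phi'(h)\nabla\psi\|_{L^2(\mu)} .
\]
\end{lemma}

\begin{proof}
The vector field is $\psi h\Phi''(h)\xi+\Phi'(h)\nabla\psi$, and $F\le4\mu$ on its support. Use \eqref{CS}, with Lemma \ref{fisher} for the first term and \eqref{trace} for the second.
\end{proof}

The next lemma is used for entropies of linear growth.

\begin{lemma}\label{linear}
Let $\Lambda\ge1$ and $A=\{F>\Lambda\jv^{-10}\}$. Let $Z=b\,\xi+Z'$, where $b$ is a scalar function and
\[
|b|\le\one_{A^c},\qquad|Z'|\le\jv,\qquad F|Z'|^2\le E(h)\mu,\qquad|Z'-Z'_*|\le|v-v_*|\ \text{ for }v,v_*\in A .
\]
Then $|\cQ[Z]|\lesssim\Lambda\cP$.
\end{lemma}

\begin{proof}
We may again assume that $h\ge4\exp(|v|^2/4)$ on $A$. Lemma \ref{fisher} gives $\cN[b\xi]\lesssim\Lambda(\cD+e)$. Separating the pairs in $A\times A$ from the others,
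\[
\cN[Z']\lesssim\iint_{A\times A}FF_*|v-v_*|+\int F|Z'|^2\,\big(|\cdot|^{-1}*(F\one_{A^c})\big)+\int_{A^c}F|Z'|^2\tr\sigma .
\]
The second term is $O(\Lambda e)$, and so is the third by \eqref{trace}. Let $m=\int_AF$. We have $\int_AF\jv^2\lesssim e$, and so $m\lesssim\min\{\rho,e\}$. Hence the first term is at most $Cm^{3/2}e^{1/2}\lesssim e+m^3\lesssim\cP$. We conclude by \eqref{CS}.
\end{proof}

The following regularity estimate holds even in a vacuum. From now on $u=\beta(h)$ and $u_1=\beta(1)$. Note that $(u-u_1)^2\lesssim E(h)$.

\begin{lemma}\label{vreg}
For a fixed $\chi\in C_c^\infty(B_5)$ we have $\|\chi(u-u_1)\|_{H^{1/4}}^2\lesssim\cD+e$.
\end{lemma}

\begin{proof}
Let $g=\chi(u-u_1)$ and $m=\int_{B_5}(1-u)\,dv$. On $B_5$ we have $F\gtrsim1-u$. For a unit vector $\zeta$, the set of $v_*\in B_5$ with $|(v-v_*)\times\zeta|\le r$ has measure $O(r^2)$. Taking $r^2$ to be a small multiple of $m$, we find
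\begin{equation}\label{ellip}
\sigma(v)\zeta\cdot\zeta\gtrsim\int_{B_5}(1-u_*)\,|(v-v_*)\times\zeta|^2\,dv_*\gtrsim m^2\qquad\text{for }v\in B_5 .
\end{equation}
By Lemma \ref{fisher}, $\|\nabla g\|_{L^2}^2\lesssim m^{-2}(\cD+e)$. Let $L\ge1$, and let $m_0$ be a small absolute constant. If $m\ge m_0L^{-2/3}$, it follows that
\[
\int_{|\eta|>L}|\hat g(\eta)|^2d\eta\lesssim L^{-2/3}(\cD+e).
\]
If $m<m_0L^{-2/3}$, then $e\gtrsim1$. Writing $g=\chi(1-u_1)-\chi(1-u)$ shows that the same integral is $O(L^{-2}+m)$, so the bound holds again. Sum over dyadic $L$ and use $\|g\|_{L^2}^2\lesssim e$.
\end{proof}

In the presence of warm particles, the dissipation also controls large values of $F$.

\begin{lemma}\label{cold}
If \eqref{lower} holds, then
\[
\int_{\{F\ge4\jv^6\}}F^{4/3}\jv^{-8}\,dv\lesssim\cP .
\]
\end{lemma}

\begin{proof}
Let $B=B(v_0,\frac12)$, and let $\chi\ge0$ be a translate of a fixed bump function, supported in $B$. Let $P=|v-v_*|^3\phi(v-v_*)$, which is a quadratic polynomial in $v-v_*$. As in \eqref{ellip}, $\int\chi_*P\,dv_*\gtrsim I$ for all $v$. An integration by parts gives $|\int\chi_*P\xi_*\,dv_*|\lesssim\jv^2\ell$, where $\ell=\int_B|\log h|\,dv$. Since $F_*\gtrsim1$ on $B$,
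\[
\mathfrak d(v)\gtrsim F\jv^{-3}\int\chi_*P(\xi-\xi_*)\cdot(\xi-\xi_*)\,dv_*\ge F\jv^{-3}\big(C^{-1}|\xi|^2-C\jv^4\ell^2\big).
\]
On $B$ we have $|\log h|\lesssim|\sqrt h-1|$, so $\ell^2\lesssim\min\{e,1+\rho\}$. Therefore
\[
\int F\jv^{-4}|\xi|^2\,dv\lesssim\cD+\rho\,\ell^2\lesssim\cP .
\]
Let $y=(\sqrt F\jv^{-3}-1)_+$ and $m=\int_{F\ge1}F\lesssim\min\{\rho,e\}$. Since $2\nabla\sqrt F=\sqrt F(\xi-v)$, we have $\|\nabla y\|_{L^2}^2\lesssim\cP$. Also $\|y\|_{L^2}^2\le m$. By the Gagliardo--Nirenberg inequality,
\[
\int y^{8/3}\lesssim m^{5/6}\|\nabla y\|_{L^2}\lesssim m^{5/3}+\cP\lesssim\cP .\qedhere
\]
\end{proof}

\subsection{Velocity averages}
Let $\hat g(t,k,\eta)$ be the Fourier transform of $g$ in $(x,v)$. For a function $\zeta(t,x,v)$ we write $[\zeta]_j=\sum_{i\le j}\|\nabla_v^i\zeta\|_{L^\infty}$.

\begin{lemma}\label{comm}
Let $g\in L^\infty(\R^7)$ have compact support. Suppose that $|g|\le1$, $\|g\|_{L^2}^2\le Y$, and that for all smooth $\zeta$
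\[
|\langle\cT g,\zeta\rangle|\le Y^{1/2}\big(\|\zeta\|_{L^2}+\|\nabla_v\zeta\|_{L^2}\big)+Y[\zeta]_2 .
\]
Then for every $L\ge1$,
\[
\int_\R\iint_{|k|\ge L^{10},\ |\eta|\le L}|\hat g|^2\,d\eta\,dk\,dt\lesssim Y/L .
\]
\end{lemma}

\begin{proof}
Put $N=L^{10}$ and $m(r)=(1+r^2/L^2)^{-1/2}\theta(r/L^2)$. Then $m'\le0$ and $(rm)'\ge2^{-3/2}\one_{r\le L}-C/L$. Let $\mathcal A$ be the real symmetric Fourier multiplier with symbol
\[
\mathfrak a=\frac{k\cdot\eta\;m(|\eta|)}{N^2+|k|^2}.
\]
This symbol satisfies
\[
k\cdot\nabla_\eta\mathfrak a\ge\frac{|k|^2}{N^2+|k|^2}\,(rm)'(|\eta|)\ge\frac16\,\one_{|k|\ge N,\,|\eta|\le L}-\frac CL .
\]
The kernel of $\nabla_x(N^2-\Delta_x)^{-1}$ has $L^1$ norm $O(1/N)$. For a monomial $q$ of degree at most $3$, the function $q(\eta)m(|\eta|)$ has $H^2$ norm $O(L^9)$, so its inverse Fourier transform has $L^1$ norm $O(L^9)$. Hence $\nabla_v^i\mathcal A$ has norm $O(1/L)$ on both $L^2$ and $L^\infty$, for $i\le2$.

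Let $g_\eps$ be the mollification of $g$ in $(t,x)$ by an even kernel. This operation commutes with $\cT$, and the hypothesis with $\zeta=(\mathcal Ag_\eps)_\eps$ gives $|\langle\cT g_\eps,\mathcal Ag_\eps\rangle|\lesssim Y/L$. In Fourier variables $\cT=\partial_t-k\cdot\nabla_\eta$. Thus $\langle\cT g_\eps,\mathcal Ag_\eps\rangle$ is a positive constant times $\iiint(k\cdot\nabla_\eta\mathfrak a)|\hat g_\eps|^2$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{gain}
Let $0\le g\le1$ have compact support in $\R^7$, contained in $\{|v|\le R\}$ with $R\ge1$. Suppose that $\|g\|_{L^1}\le Y$ and $|\langle\cT g,\zeta\rangle|\le Y[\zeta]_2$ for all smooth $\zeta$. Then
\[
\iint\Big(\int g\,dv\Big)^2dx\,dt\lesssim R^3\,Y^{1+1/31}.
\]
\end{lemma}

\begin{proof}
This is clear if $Y\ge1$, so assume $Y<1$. Let $m=\int g\,\theta_R\,dv=\int g\,dv$. Taking $\zeta=\zeta(t)$ shows that $\|m(t)\|_{L^1}\le Y$ for a.e.\ $t$. Hence the frequencies $|k|\le L^{10}$ contribute $O(L^{30}Y^2)$ to $\|m\|_{L^2}^2$. By Plancherel's identity in $v$,
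\[
|\hat m(t,k)|^2\lesssim R^3\int_{|\eta|\le L}|\hat g|^2d\eta+RL^{-2}\int|\hat g|^2d\eta .
\]
By Lemma \ref{comm}, the frequencies $|k|\ge L^{10}$ contribute $O(R^3Y/L)$. Choose $L=Y^{-1/31}$.
\end{proof}

\section{$L^2$ Estimate}\label{sec:L2}

In this section $F$ is any entropy solution. We put $\bar u=\beta(\bar h)$ and $X_I=\int_IH\,dt$.

\subsection{Approximate transport}
We write $\nu_\Phi(I)$ for the mass of $\nu_\Phi$ on $I\times\overline\Omega\times\R^3$, and $\nu=\nu_\beta+\nu_{\beta^2}$.

\begin{lemma}\label{mono}
Let $\Phi$ be convex and vanish on $[4,\infty)$, with $\|\Phi\|_{C^2}\lesssim1$. For a.e.\ $s<t$, with $I=(s,t)$,
\begin{equation}\label{monoeq}
\nu_\Phi(I)+\iint\Phi(h(t))\mu\le\iint\Phi(h(s))\mu+CD_I^{1/2}(D_I+X_I)^{1/2}.
\end{equation}
Moreover, $\nu(I)\lesssim H_I+(1+|I|)D_I$ for every bounded interval $I$.
\end{lemma}

\begin{proof}
Take $\psi=\vartheta(t)\theta_R(v)$ in \eqref{renorm}, use Lemma \ref{bounded}, and let $R\to\infty$. By \eqref{bc} and Jensen's inequality, $\int\Phi(\gamma h)\mu\,v\cdot n\,dv\ge0$. This proves \eqref{monoeq}. By conservation of mass,
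\[
0\le\iint\big(\Phi(h)-\Phi(1)\big)\mu=\iint\big(\Phi(h)-\Phi(1)-\Phi'(1)(h-1)\big)\mu\lesssim H ,
\]
and the second claim follows.
\end{proof}

For a bounded interval $I$ put
\[
\delta=D_I+\nu(I),\qquad Y=X_I+\delta .
\]
We have $|\beta(r)-\beta(r')|\lesssim|\sqrt r-\sqrt{r'}|$ and $\int(\sqrt{\gamma h}-\sqrt{\bar h})^2d\omega\lesssim\cD_\partial$. Together with \eqref{bc}, this gives
\begin{equation}\label{wall}
\int_I\int_{\pO}\int(\beta(\gamma h)-\bar u)^2\mu\,|v\cdot n|\,dv\,dS\,dt\lesssim\delta .
\end{equation}
Now combine \eqref{renorm} for $\beta$ and $\beta^2$ with the divergence theorem and Lemma \ref{bounded}. For $c\in[0,1]$, $i\in\{1,2\}$, and $\psi$ of either sign with compact support in time in $I$, we obtain
\begin{multline}\label{transport}
\Big|\iiint(u-c)^i\mu\,\cT\psi-\iiint_\partial(\beta(\gamma h)-c)^i\psi\mu\,v\cdot n\Big|\\
\lesssim(\delta Y)^{1/2}[\psi]_1+\delta^{1/2}\big\|(u-c)^{i-1}\nabla_v\psi\big\|_{L^2(\mu\,dv\,dx\,dt)} .
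\end{multline}
By a cutoff in $v$, this extends to smooth $\psi$ for which $\psi$, $\nabla_v\psi$ and $\jv^{-1}\cT\psi$ are bounded.

\subsection{Local estimate in time}
Let $d$ be the signed distance to $\pO$, positive in $\Omega$, and extend $n$ by $-\nabla d$ near $\pO$. Fix $r_0\le1/10$ so small that the following holds. Whenever $0\le d(x)\le3r_0$ and $|v-2n(x)|\le1$, the function $d(x+\tau v)$ is smooth in $\tau\in[0,7r_0]$ and has derivative at most $-\frac12$ there. Let
\[
\cO=\{(x,v):\ r_0/2<d(x)<3r_0,\ |v-2n(x)|<1\}.
\]
In this subsection $I=(s-8,s+8)\subset(0,\infty)$ and $\Xi=\delta^{1/2}(1+Y)^{1/2}$.

\begin{lemma}\label{weak}
There is $c\in[0,1]$ such that for a.e.\ $t\in(s-3,s+3)$ and all $\psi\in C_c^\infty(\cO)$,
\[
\Big|\iint(u(t)-c)\psi\mu\,dv\,dx\Big|\lesssim\Xi\,\|\psi\|_{C^1}.
\]
Moreover, $|c-u_1|^2\lesssim Y$.
\end{lemma}

\begin{proof}
\textit{Step 1. From wall to wall.} Call two open subsets $U,U'$ of $\pO$ a \emph{transversal pair} if, for all $x\in\overline U$ and $y\in\overline{U'}$, the open segment from $x$ to $y$ lies in $\Omega$ and is transversal to $\pO$ at both ends. Let $j\in C_c^\infty(I\times U)$ and $j'\in C_c^\infty(I\times U')$, where the time support of $j'$ begins at least one unit after that of $j$ ends. On the free trajectory from $(t_1,x)$ to $(t_2,y)$, whose velocity is $v=(y-x)/(t_2-t_1)$, define
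\[
\psi=\frac{j(t_1,x)\,j'(t_2,y)\,(t_2-t_1)^3}{\mu(v)\,|v\cdot n(x)|\,|v\cdot n(y)|},
\]
and let $\psi=0$ elsewhere. By transversality, $\psi$ is smooth with compact support and $[\psi]_1\lesssim\|j\|_{C^1}\|j'\|_{C^1}$. Also $\cT\psi=0$. For fixed $(t_1,x)$ we have $dv=(t_2-t_1)^{-3}|v\cdot n(y)|\,dt_2\,dS(y)$, and symmetrically for fixed $(t_2,y)$. Hence $\int\psi\mu\,v\cdot n\,dv=j'\int j-j\int j'$ on the wall. By \eqref{transport} and \eqref{wall},
\begin{equation}\label{chord}
\Big|\int\bar u\,j\int j'-\int j\int\bar u\,j'\Big|\lesssim\Xi\,\|j\|_{C^1}\|j'\|_{C^1}.
\end{equation}

Every $x_0\in\pO$ lies in the first member of a transversal pair. Indeed, by Sard's theorem some inward direction is a regular value of $y\mapsto(y-x_0)/|y-x_0|$ on $\pO\setminus\{x_0\}$, and we follow that ray to its first exit. Cover $\pO$ by finitely many such sets $U_i$, with partners $U_i'$. Fix smooth probability densities $j_i'$ on $(s+6,s+7)\times U_i'$, and put $c_i=\int\bar u\,j'_i\in[0,1]$. Then
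\[
\int\bar u\,j=c_i\int j+O(\Xi\|j\|_{C^1})\qquad\text{for }j\in C_c^\infty((s-5,s+5)\times U_i).
\]
In particular $|c_i-c_l|\lesssim\Xi$ if $U_i$ meets $U_l$.

If $\pO$ is disconnected, take a shortest segment from a union of some of its components to the union of the others. It is normal to $\pO$ at both ends. Its interior lies in $\Omega$, because each component of $\R^3\setminus\overline\Omega$ has connected boundary. It therefore yields a transversal pair, and \eqref{chord} links the constants $c_i$ at its two ends. So all the $c_i$ agree up to $O(\Xi)$. With $c=c_1$, a partition of unity gives
\begin{equation}\label{weakwall}
\Big|\int(\bar u-c)\,j\Big|\lesssim\Xi\,\|j\|_{C^1}\qquad\text{for }j\in C_c^\infty((s-5,s+5)\times\pO).
\end{equation}

\textit{Step 2. From the interior to the wall.} Let $\tilde\psi(t',x,v)=\psi(x-(t'-t)v,v)$ for $t<t'<t+7r_0$, and $\tilde\psi=0$ otherwise. By the choice of $r_0$, $\tilde\psi$ vanishes on $\overline\Omega\times\R^3$ for $t'\ge t+6r_0$. Its flux $j=\int\tilde\psi\mu\,v\cdot n\,dv$ is smooth, with $\|j\|_{C^1}\lesssim\|\psi\|_{C^1}$. If $t$ is a Lebesgue point of $t\mapsto u(t)\in L^2(\mu\,dv\,dx)$, we may use $\tilde\psi$ in \eqref{transport}, after smoothing its jump in time. With \eqref{wall} this gives
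\[
\iint(u(t)-c)\psi\mu=\int(\bar u-c)\,j+O(\Xi\|\psi\|_{C^1}),
\]
and \eqref{weakwall} proves the first claim. Apply it to one fixed $\psi$ with $\iint\psi\mu=1$ and integrate in $t$. We get $|c-u_1|^2\lesssim X_I+\Xi^2$. This is $O(Y)$ if $Y\le1$, and the second claim is trivial if $Y>1$.
\end{proof}

\begin{lemma}\label{wallvar}
With the same $c$, for every $0<\eps\le1$,
\[
\int_{s-1}^{s+1}\int_{\pO}(\bar u-c)^2\,dS\,dt\lesssim\eps X_I+\eps^{-107}\delta .
\]
\end{lemma}

\begin{proof}
The left side is $O(1)$, so we may assume $Y\le1/\eps$. Then $\Xi^2\lesssim\delta/\eps$. By Lemma \ref{weak}, $\int_I\iint(u-c)^2\mu\lesssim Y$.

For $0\le d(x)\le3r_0$ and $|v-2n(x)|\le1$, let $\tau(x,v)$ be the forward exit time. Take $0\le\chi_0\in C_c^\infty(B_{1/2})$, not identically zero, and a cutoff $\vartheta\in C_c^\infty(s-2,s+2)$ equal to $1$ on $(s-1,s+1)$. Define
\[
\psi=\vartheta(t+\tau)\,\chi_0\big(v-2n(x+\tau v)\big)\,\theta\big(d(x)/r_0\big),
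\]
extended by zero. For small $r_0$ this function is smooth, and $\cT\psi$ has compact support in $(s-3,s+3)\times\cO$. Choose a cutoff $\chi\in C_c^\infty((s-3,s+3)\times\cO)$ equal to $1$ on that support, and put $g=\chi(u-c)$. On the wall, $\psi$ is supported where $v\cdot n>0$. So \eqref{transport} with $i=2$ and \eqref{wall} give
\begin{equation}\label{wv1}
\int_{s-1}^{s+1}\int_{\pO}(\bar u-c)^2\lesssim\|g\|_{L^2}^2+(\delta Y)^{1/2}.
\end{equation}

We split $\|g\|_{L^2}^2$ in Fourier space, with $L=\eps^{-2}$. By Lemma \ref{vreg}, the region $|\eta|>L$ contributes $O(L^{-1/2}Y)$. Next,
\[
\langle\cT g,\zeta\rangle=\iiint(u-c)\,\zeta\,\cT\chi-\iiint(u-c)\,\cT(\chi\zeta).
\]
By \eqref{transport} with $i=1$ and the test function $\chi\zeta/\mu$, Lemma \ref{comm} applies with $CY$ in place of $Y$. So the region $|\eta|\le L$, $|k|\ge L^{10}$ contributes $O(Y/L)$. The remaining region has volume $O(L^{33})$, and there $|\hat g|\lesssim L^{10}\Xi$ by Lemma \ref{weak}. Altogether
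\[
\|g\|_{L^2}^2\lesssim L^{-1/2}Y+L^{53}\Xi^2\lesssim\eps Y+\eps^{-107}\delta .
\]
Insert this in \eqref{wv1}.
\end{proof}

\subsection{Long time intervals}

\begin{proof}[Proof of Theorem \ref{thmL2}]
Let $T\ge20$ be an integer. We first consider an interval $I'=(t_0,t_0+3T)$, with middle third $I''$, and let $\delta$ and $Y$ refer to $I'$.

Apply Lemmas \ref{weak} and \ref{wallvar} with $\eps=T^{-3}$ at the times $s=t_0+8,t_0+9,\dots,t_0+3T-8$. Call the constants $c_s$, and the left sides in Lemma \ref{wallvar} $V_s$. The intervals $(s-8,s+8)$ have bounded overlap, so
\[
\sum_sV_s\lesssim T^{-3}Y+T^{321}\delta,\qquad\sum_s|c_s-u_1|^2\lesssim Y .
\]
Choose $c$ among the $c_s$ so that $T|c-u_1|^2\lesssim Y$. Then $\int_{I'}\iint(u-c)^2\mu\lesssim Y$. Since $|c_s-c_{s+1}|^2\lesssim V_s+V_{s+1}$,
\[
\int_{t_0+7}^{t_0+3T-7}\int_{\pO}(\bar u-c)^2\lesssim T^2\sum_sV_s\lesssim T^{-1}Y+T^{323}\delta .
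\]
Take $\psi=\vartheta(t)\,x\cdot v/\jv$ in \eqref{transport} with $i=2$. Here $\vartheta$ is a cutoff supported in the last time interval, equal to $1$ on $I''$, with $|\vartheta'|\lesssim1/T$. Using \eqref{wall}, we get
\[
\int_{I''}\iint(u-c)^2\frac{|v|^2}{\jv}\,\mu\lesssim T^{-1}Y+T^{323}\delta .
\]
By Lemma \ref{vreg} and the embedding $H^{1/4}(\R^3)\subset L^{12/5}(\R^3)$, the velocities $|v|\le r\le1$ contribute $O(r^{1/2}Y)$ to $\int_{I''}\iint(u-c)^2\mu$. The choice $r=T^{-2/5}$ gives
\begin{equation}\label{long}
\frac1T\int_{I''}\iint(u-c)^2\mu\lesssim T^{-1/5}H_{I'}+T^{323}\big(D_{I'}+\nu(I')\big).
\end{equation}

It remains to remove the defect. Given $I$ of length $S$, let $T$ be the largest integer with $3T^{325}\le S$. Then $I$ contains $T^{324}$ disjoint intervals of length $3T$. By Lemma \ref{mono}, one of them satisfies $\nu(I')\lesssim T^{-324}(H_I+SD_I)$. For this interval, the right side of \eqref{long} is $O(T^{-1/5}H_I+SD_I)$. Choose a unit interval $J\subset I''$ on which the integral does not exceed its average. The theorem follows with $\kappa=1/1625$.
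\end{proof}

\section{$L^1$ Decay}\label{sec:L1}

Conservation of mass identifies the constant $c$.

\begin{lemma}\label{mass}
Fix a time at which the mass is $|\Omega|$. Let $c\in[0,1]$, $V=\iint(u-c)^2\mu$ and $\Lambda\ge4$. Then either $V\gtrsim1$, or $c=\beta(h_c)$ with $0\le h_c\le5/2$ and
\begin{equation}\label{hc}
|h_c-1|\lesssim V^{1/2}+\Lambda V+H/\log\Lambda .
\end{equation}
In both cases,
\begin{equation}\label{u1}
\iint(u-u_1)^2\mu\lesssim\Lambda V+H/\log\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
The set $\{h\le2\}$ has $\mu\,dv\,dx$-measure at least $|\Omega|/2$. So $V\gtrsim1$ if $c<\beta(5/2)$. Otherwise $c=\beta(h_c)$ with $h_c\le5/2$. Then $|h-h_c|\lesssim|u-c|$ on $\{h\le3\}$, and $\{h>3\}$ has measure $O(V)$. Hence
\[
|\Omega|\,|1-h_c|\le\iint|h-h_c|\mu\lesssim V^{1/2}+\Lambda V+\iint_{h>\Lambda}h\mu ,
\]
which gives \eqref{hc}. Since $|c-u_1|\lesssim\min\{1,|h_c-1|\}$, \eqref{u1} follows. It is trivial when $V\gtrsim1$.
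\end{proof}

\begin{theorem}\label{thmL1}
Let $F$ be an entropy solution and let $S$ be a sufficiently large integer, depending only on $\Omega$ and $\alpha$. For a.e.\ $t>S$ such that $D_{(t-S,t)}\le S^{-2}$,
\[
\|F(t)-\mu\|_{L^1}\lesssim\frac{1+H_0}{\log S}.
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thmL2} to $I=(t-S,t)$. There are a constant $c$ and a set of times $t_1\in I$ of positive measure at which $V\lesssim S^{-\kappa}(1+H_0)$. If $V\gtrsim1$, the claim follows from $\|F-\mu\|_{L^1}\le2|\Omega|$. Otherwise \eqref{hc} with $\Lambda=S^{\kappa/2}$ gives $|h_c-1|\lesssim(1+H_0)/\log S$.

Apply \eqref{monoeq} to $\Phi(h)=(h_c-h)_+^3$ on $(t_1,t)$. The exceptional set of times can be chosen independently of $h_c$, by continuity from rational values. Since $\Phi(h)\lesssim(u-c)^2$,
\[
\iint(h_c-h(t))_+^3\,\mu\lesssim V+S^{-1/2}(1+H_0).
\]
By conservation of mass and H\"older's inequality,
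\[
\|F(t)-\mu\|_{L^1}=2\iint(1-h(t))_+\mu\lesssim|h_c-1|+\Big(\iint(h_c-h(t))_+^3\,\mu\Big)^{1/3},
\]
and the claim follows.
\end{proof}

\section{$L^1$ to $L^\infty$ Estimate from Below}\label{sec:lower}

The diffusion matrix $\sigma$ may be unbounded, and it degenerates wherever the gas is absent. We therefore run De Giorgi's iteration on the measure of the velocity sections of the sublevel sets. The gain in $v$ comes from the Sobolev inequality, and the gain in $(t,x)$ from Lemma \ref{gain}.

\begin{proof}[Proof of Theorem \ref{thmlower}]
By H\"older's inequality we may take $p=200$. In this proof $C$ may depend on $K$. Cover $\overline\Omega$ by finitely many balls $B(x_0,r)$, each with a vector $v_0$, $|v_0|=2$, such that
\begin{equation}\label{outgoing}
v\cdot n(x)>0\qquad\text{for }x\in\pO\cap B(x_0,2r),\ v\in B(v_0,1).
\end{equation}
Fix one of them. For $j\ge0$ let $k_j=(1+2^{-j})/4$, $\Phi_j(h)=(k_j-h)_+^3$, and
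\[
Q_j=(s-2^{-j},s+1+2^{-j})\times B\big(x_0,(1+2^{-j})r\big)\times B\big(v_0,(1+2^{-j})/2\big).
\]
Choose cutoffs $\chi_j\in C_c^\infty(Q_j)$, equal to $1$ on $Q_{j+1}$, whose derivatives up to order two are $O(4^j)$. For $x\in\Omega$ put
\[
A_j(t,x)=\{v:(t,x,v)\in Q_j,\ h<k_j\},\qquad m_j=|A_j|,\qquad U_j=\iint(1+\rho)\,m_j^{2/3}\,dx\,dt .
\]
Since $\int_A|v-v_*|^{-1}dv\lesssim|A|^{2/3}$ for every set $A$,
\begin{equation}\label{Uj}
\iint\int_{A_j}(1+\tr\sigma)\,dv\,dx\,dt\lesssim U_j .
\end{equation}

\textit{Step 1. Energy inequality.} Write $\Phi=\Phi_j$, $\chi=\chi_j$ and $\Psi=\Phi-h\Phi'$, so that $\Psi'=-h\Phi''$. Let $\psi$ be supported in $Q_j$. By \eqref{flux},
\[
\cQ[\nabla(\Phi'\psi)]=\int\mu\psi\,\Phi''\sigma\nabla h\cdot\nabla h+\int\mu\Phi'\sigma\nabla h\cdot\nabla\psi-\int\Psi\psi\,\nabla\cdot(\mu a)-\int\mu\Phi\,a\cdot\nabla\psi .
\]
In the last term we integrate the part $\nabla\cdot\sigma$ of $a$ by parts. Using \eqref{diva}, we obtain
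\begin{equation}\label{expand}
\cQ[\nabla(\Phi'\psi)]=\int\mu\psi\,\Phi''\sigma\nabla h\cdot\nabla h+2\int\mu\Phi'\sigma\nabla h\cdot\nabla\psi+O\Big([\psi]_2\int_{A_j}(1+\tr\sigma)\,dv\Big).
\end{equation}
Take $\psi=\chi^2$ in \eqref{renorm}. Since $(\Phi')^2\lesssim\Phi''$, Young's inequality and \eqref{Uj} give
\begin{equation}\label{energy}
\nu_\Phi(\chi^2)+\iiint_\partial\Phi(\gamma h)\chi^2\mu\,v\cdot n+\iiint\mu\chi^2\Phi''\sigma\nabla h\cdot\nabla h\le C^{j+1}U_j .
\end{equation}
By \eqref{outgoing}, all three integrands on the left are nonnegative.

\textit{Step 2. Gain in $v$.} Let $(t,x)$ be such that $m_{j+1}>0$. Suppose first that $m_j\le|B_{1/2}|/2$. Then $h\ge1/4$ on half of $B(v_0,\frac12)$, and \eqref{ellip} gives $\sigma\gtrsim I$ on $B(v_0,1)$. The function $\chi(k_j-h)_+^{3/2}$ is at least $2^{-3(j+3)/2}$ on $A_{j+1}$. By the Sobolev inequality,
\[
m_{j+1}^{1/3}\le C^{j+1}\Big(\int\mu\chi^2\Phi''\sigma\nabla h\cdot\nabla h\,dv+m_j\Big).
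\]
If instead $m_j>|B_{1/2}|/2$, then $m_{j+1}^{1/3}\lesssim m_j^{2/3}$. With \eqref{energy}, the two cases give
\begin{equation}\label{gainv}
\iint m_{j+1}^{1/3}\le C^{j+1}U_j .
\end{equation}

\textit{Step 3. Gain in $(t,x)$.} Let $g=\chi^2\Phi(h)\mu$, extended by zero for $x\notin\Omega$. Then $\|g\|_{L^1}\lesssim U_j$, and
\[
\langle\cT g,\zeta\rangle=\iiint\Phi\mu\,\zeta\,\cT(\chi^2)-\iiint\Phi\mu\,\cT(\chi^2\zeta).
\]
We evaluate the last integral by \eqref{renorm} and \eqref{expand} with $\psi=\chi^2\zeta$. Every resulting term is controlled by \eqref{energy} and \eqref{Uj}, so $|\langle\cT g,\zeta\rangle|\le C^{j+1}U_j[\zeta]_2$. Since $m_{j+1}\lesssim8^j\int g\,dv$, Lemma \ref{gain} gives
\begin{equation}\label{gainx}
\iint m_{j+1}^2\le C^{j+1}U_j^{1+1/31}.
\end{equation}

\textit{Step 4. Iteration.} By H\"older's inequality, \eqref{gainv} and \eqref{gainx},
\[
\iint m_{j+1}^{2/3}\le\Big(\iint m_{j+1}^{1/3}\Big)^{4/5}\Big(\iint m_{j+1}^2\Big)^{1/5}\le C^{j+1}U_j^{1+1/155}.
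\]
Since $m_j\lesssim1$, \eqref{dens} gives $U_j\le C(\iint m_j^{2/3})^{1-1/200}$. Thus
\[
U_{j+1}\le C^{j+1}U_j^{q},\qquad q=\Big(1+\frac1{155}\Big)\Big(1-\frac1{200}\Big)>1 .
\]
We have $|F-\mu|\gtrsim1$ on $A_0$, so $\iint m_0\lesssim\eps_0$. If $\eps_0$ is small, then $U_0$ is small and $U_j\to0$. Hence $h\ge1/4$ a.e.\ in $(s,s+1)\times(B(x_0,r)\cap\Omega)\times B(v_0,\frac12)$.
\end{proof}

\section{Large Velocities and Large Densities}\label{sec:large}

In this section $F$ is a suitable entropy solution.

\subsection{Large velocities}
Let $M(v)=4\exp(|v|^2/4)$. We truncate the entropy at the level $h\sim M$ by setting
\[
\ell(v,h)=\int_1^h\frac{\theta(r/M)}{1+r}\,dr,\qquad\mathcal E(v,h)=\int_1^h\ell(v,r)\,dr .
\]
The function $\mathcal E$ is smooth, radial in $v$, convex in $h$, and affine for $h\ge2M$. Comparing second derivatives gives $\mathcal E\le E$. For $h\le M$ we have $\mathcal E=2E((1+h)/2)$. Using convexity for $h\ge M$, we get
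\begin{equation}\label{Ebounds}
\begin{gathered}
\mathcal E\gtrsim E(h)\ \text{ for }h\le M,\qquad\mathcal E\gtrsim h\jv^2\ \text{ for }h\ge M,\\
(\sqrt h-1)^2\lesssim\mathcal E\lesssim\jv^2(\sqrt h-1)^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{tail}
For $1\le s<s'$,
\[
\int_s^{s'}\Big(\iint\mathcal E(v,h)\jv\mu\,dv\,dx+\int_{\pO}\int\mathcal E(v,\gamma h)\mu|v\cdot n|\,dv\,dS\Big)dt\lesssim\int_{s-1}^{s'+1}\Big(D+\int_\Omega\cP\,dx\Big)dt .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Take $\Phi=\mathcal E$ and $\psi=\vartheta(t)\,m(x,v)$ in \eqref{renorm}. Here $\vartheta$ is a cutoff equal to $1$ on $(s,s')$, and for $R\ge3$
\[
m=\Big(C_1-\frac{x\cdot v}{\jv}\Big)\theta_R(v)+C_2\,\theta\big(d(x)/r_0\big)\,\chi_0\big(v-2n(x)\big),
\]
with $\chi_0$ as in Lemma \ref{wallvar}. With $r_\Omega=\sup_\Omega|x|$, we fix $C_1$ so large that
\[
C_1-r_\Omega\ge1+(1-\alpha)(C_1+r_\Omega).
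\]
Then $m\ge0$ and $v\cdot\nabla_xm\le-\jv\theta_R+C$. Also $|\nabla_v^im|\lesssim\jv^{-i}$ for $i\le2$, uniformly in $R$.

\textit{The wall.} By \eqref{bc}, convexity and the choice of $C_1$,
\[
\sqrt{2\pi}\int\mathcal E(v,\gamma h)\,m\mu\,v\cdot n\,dv\ge\int(\theta_R+C_2\chi_0)\,\mathcal E(v,\gamma h)\,d\omega-C\int\mathcal E(v,\bar h)\,d\omega ,
\]
where $\chi_0$ stands for $\chi_0(v-2n)$ and $C$ does not depend on $C_2$. By \eqref{Ebounds},
\[
\int\mathcal E(v,\bar h)\,d\omega\lesssim\big(\sqrt{\bar h}-1\big)^2\lesssim\int\chi_0\,\mathcal E(v,\gamma h)\,d\omega+\cD_\partial .
\]
We fix $C_2$ large. Using \eqref{bc} and convexity once more, we obtain
\[
\int\mathcal E(v,\gamma h)\,m\mu\,v\cdot n\,dv\ge C^{-1}\int\theta_R\,\mathcal E(v,\gamma h)\mu|v\cdot n|\,dv-C\cD_\partial .
\]

\textit{The collisions.} Let $\ell_v$ be the gradient of $\ell$ at fixed $h$. Then $\nabla(m\ell)=b\,\xi+Z'$, where
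\[
b=m\,\theta(h/M)\frac h{1+h},\qquad Z'=m\ell_v+\ell\,\nabla m .
\]
We have $|\ell_v|\lesssim\jv\one_{h\ge M}$ and $|\ell|\le|h-1|$. For $h\ge2$ we also have $\ell\lesssim\min\{\log h,\jv^2\}$. Hence $|Z'|\lesssim\jv$ and $F|Z'|^2\lesssim E(h)\mu$.

For $h\ge2M$ we have $b=0$ and $\ell=\ell_\infty(v):=\ell(v,\infty)$. Viewing $\ell_\infty$ as a function of $M$,
\[
M\partial_M\ell_\infty=-\int_1^2\theta'(y)\frac{My}{1+My}\,dy=O(1),\qquad(M\partial_M)^2\ell_\infty=O(1/M).
\]
Thus $|\nabla^i\ell_\infty|\lesssim\jv^{2-i}$ for $i\le2$. So on $\{h\ge2M\}$ the field $Z'$ equals $\nabla(m\ell_\infty)$, which has Lipschitz constant $O(1)$. Lemma \ref{linear}, with an absolute constant $\Lambda$ such that $\Lambda\jv^{-10}\ge2M\mu$, gives $|\cQ[\nabla(m\ell)]|\lesssim\cP$.

Insert these bounds in \eqref{renorm}, use $\int\mathcal E\mu\,dv\le e\le\cP$, and let $R\to\infty$.
\end{proof}

\subsection{Large densities}
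At a dense point where the entropy and the dissipation are not too large, the gas occupies a fair amount of velocity space. Lemma \ref{gain} shows that such points are rare, with a power of $H_I+D_I$ larger than one. That extra power pays for all polynomial losses.

\begin{proof}[Proof of Theorem \ref{thmdense}]
In this proof implicit constants may depend on $K$, while exponents denoted by $C$ are absolute. Let $Y=H_I+D_I$. By \eqref{dens} we may assume $0<Y\le1$. Put $q=Y^{-\eps}$, where $\eps$ is a small absolute constant chosen at the end, and let $p\ge3+1/\eps$. Then
\begin{equation}\label{crude}
\int_I\int_\Omega\rho^3\one_{\rho>q}\lesssim q^{3-p}\le Y,\qquad\int_I\int_\Omega\cP\lesssim q^2Y .
\end{equation}
For the second bound we used $\rho\one_{\rho>6}\lesssim e$. The points where $\rho^3\le\cD+e$ contribute $O(Y)$ to the integral in the theorem. It remains to treat
\[
\mathcal G=\{(t,x)\in(s,s+1)\times\Omega:\ 6<\rho\le q,\ \cD+e\le q^3\}.
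\]

On $\mathcal G$ we have $\int F\jv^2\lesssim q^3$. So the mass in $\{|v|>R\}$ is at most $1$ if $R$ is a large multiple of $q^{3/2}$. By Lemma \ref{cold}, the mass in $\{|v|\le R,\ F>\Lambda\}$ is $O(\Lambda^{-1/3}R^8q^3)$, provided $\Lambda\ge4(1+R^2)^3$. This is at most $1$ if $\Lambda$ is a large multiple of $q^{45}$. Hence
\begin{equation}\label{spread}
\int_{\{|v|\le R,\ F\le\Lambda\}}(F-3\mu)_+\,dv\ge\rho-5\ge1\qquad\text{on }\mathcal G .
\end{equation}

Fix a smooth convex $\Gamma$ with $\Gamma(r)=0$ for $r\le2$ and $\Gamma(r)=r-\frac52$ for $r\ge3$. Define two entropies,
\[
\Psi_1=\Gamma(h),\qquad\Psi_2=\Lambda\mu^{-1}\Gamma(\mu h/\Lambda).
\]
They satisfy $0\le\Psi_2\le\Psi_1\le(h-2)_+\lesssim\mathcal E$ and $\mu(\Psi_1-\Psi_2)\le3\Lambda$. By Lemma \ref{tail} and \eqref{crude},
\begin{equation}\label{Psiwall}
\int_{s-1}^{s+2}\Big(\iint\Psi_i\,\mu\,dv\,dx+\int_{\pO}\int\Psi_i(v,\gamma h)\,\mu|v\cdot n|\,dv\,dS\Big)dt\lesssim q^2Y .
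\end{equation}

Let $\psi$ be supported in $\{|v|\le2R\}$. Then $\nabla(\psi\,\partial_h\Psi_i)=b\,\xi+Z'$, with
\begin{align*}
b&=\psi\,h\Gamma''(h),&Z'&=\Gamma'(h)\nabla\psi&&\text{for }i=1,\\
b&=\psi\,(F/\Lambda)\Gamma''(F/\Lambda),&Z'&=\Gamma'(F/\Lambda)\nabla\psi-bv&&\text{for }i=2 .
\end{align*}
In both cases $Z'$ vanishes for $h\le2$ and $|Z'|\lesssim\jv[\psi]_1$. Moreover $b=0$ and $Z'=\nabla\psi$ on $\{F>\Lambda'\jv^{-10}\}$, if $\Lambda'$ is a large multiple of $\Lambda R^{10}$. Lemma \ref{linear}, applied to this field divided by a multiple of $R[\psi]_2$, gives
\begin{equation}\label{Psicoll}
\big|\cQ[\nabla(\psi\,\partial_h\Psi_i)]\big|\lesssim q^C[\psi]_2\,\cP .
\end{equation}

Let $\psi_0=\vartheta(t)\theta_R(v)$, where $\vartheta\in C_c^\infty(s-1,s+2)$ is a cutoff equal to $1$ on $(s,s+1)$. By \eqref{renorm}, \eqref{crude}, \eqref{Psiwall} and \eqref{Psicoll}, we have $\nu_{\Psi_i}(\psi_0)\lesssim q^CY$. Put
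\[
g=(3\Lambda)^{-1}\psi_0\,\mu\,(\Psi_1-\Psi_2),
\]
extended by zero for $x\notin\Omega$. Then $0\le g\le1$ and $\|g\|_{L^1}\lesssim q^2Y$. The same estimates with the test function $\psi_0\zeta$, together with $|\nu_{\Psi_i}(\psi_0\zeta)|\le\|\zeta\|_{L^\infty}\nu_{\Psi_i}(\psi_0)$, show that
\[
|\langle\cT g,\zeta\rangle|\lesssim q^CY[\zeta]_2 .
\]
By \eqref{spread}, $\int g\,dv\ge(3\Lambda)^{-1}$ on $\mathcal G$. Lemma \ref{gain} and Chebyshev's inequality now give $|\mathcal G|\lesssim q^CY^{1+1/31}$. Therefore
\[
\iint_{\mathcal G}\rho^3\lesssim q^{C+3}\,Y^{1+1/31}\le Y,
\]
if we choose $\eps=1/(31(C+3))$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We fix $p\ge200$ for which Theorem \ref{thmdense} holds.

\begin{proof}[Proof of (2)]
The total dissipation is at most $H_0$. So for each fixed $S$ we have $D_{(t-S,t)}\to0$ as $t\to\infty$, and Theorem \ref{thmL1} gives $F(t)\to\mu$ in $L^1$.

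Given $\eps$, let $S=\lceil\exp(C(1+H_0)/\eps)\rceil$ with $C$ large. By Theorem \ref{thmL1}, up to a null set, $\|F(t)-\mu\|_{L^1}>\eps$ is possible only if $t\le S$ or $D_{(t-S,t)}>S^{-2}$. Since $\int_S^\infty D_{(t-S,t)}\,dt\le SH_0$, these times have measure at most $S+S^3H_0$. This proves \eqref{logdecay}, with a larger $C$.
\end{proof}

\begin{proof}[Proof of (1)]
The first inequality in \eqref{expdecay} is the Csisz\'ar--Kullback--Pinsker inequality. We prove the second.

\textit{Step 1. Splitting the entropy.} For $R\ge2$ let $\Pi(v)=4R^{12}\jv^{24}$. We claim that
\begin{equation}\label{split}
E(h)\mu\le C_R\,(u-u_1)^2\mu+C\,\mathcal E\mu\,\one_{|v|>R}+CR^2F\log_+(F/\Pi),
\end{equation}
where $C$ does not depend on $R$.

Suppose first that $|v|\le R$. If $F\le3\Pi$, then $h$ is bounded in terms of $R$, and so $E(h)\le C_R(u-u_1)^2$. If $F>3\Pi$, then
\[
E(h)\mu\le F\log h\le F\big(\log(F/\Pi)+CR^2\big)\lesssim R^2F\log(F/\Pi).
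\]
Now suppose that $|v|>R$. If $h\le M$, then $E\lesssim\mathcal E$ by \eqref{Ebounds}. If $h>M$, then $\log(\Pi/\mu)\lesssim\jv^2$ and \eqref{Ebounds} give
\[
E(h)\mu\le F\log_+(F/\Pi)+CF\jv^2\le F\log_+(F/\Pi)+C\mathcal E\mu .
\]
This proves \eqref{split}. We also note that
\begin{equation}\label{logsplit}
F\log_+(F/\Pi)\lesssim R^{-4}F^{4/3}\jv^{-8}\,\one_{F\ge4\jv^6}.
\end{equation}

\textit{Step 2. Contraction on good intervals.} Let $S$ be large, to be chosen. Call an interval $I$ of length $S$ \emph{good} if $\int_I\|F-\mu\|_{L^1}dt\le\eps_0$, with $\eps_0$ from Theorem \ref{thmlower}. Let $I$ be good, and let $J=(s,s+1)$ and $c$ be given by Theorem \ref{thmL2}. By Theorem \ref{thmlower}, \eqref{lower} holds a.e.\ in $(s-1,s+2)\times\Omega$. Theorem \ref{thmdense} then gives
\[
\int_{s-1}^{s+2}\int_\Omega\cP\,dx\,dt\le C_K(H_I+D_I).
\]
We integrate \eqref{split} over $J\times\Omega\times\R^3$. The first term on the right is estimated by \eqref{u1} and Theorem \ref{thmL2}. The second is estimated by Lemma \ref{tail}, and the third by \eqref{logsplit} and Lemma \ref{cold}. For every $\Lambda\ge4$ we obtain
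\[
\int_JH\,dt\le C_R\Big(\Lambda S^{-\kappa}H_I+\Lambda SD_I+\frac{H_I}{\log\Lambda}\Big)+\frac{C_K}{R}\,(H_I+D_I).
\]
Choose first $R$, then $\Lambda$, and then $S$, all depending only on $\Omega$, $\alpha$ and $K$, so that
\[
\int_JH\,dt\le\tfrac12H_I+C_0D_I .
\]

Choose $t_0\in(0,1)$ so that all the times $t_j=t_0+jS$ avoid the null set in the entropy inequalities. If $I=(t_j,t_{j+1})$, then
\[
H_I\le H(t_j),\qquad H(t_{j+1})\le\int_JH\,dt,\qquad D_I\le H(t_j)-H(t_{j+1}).
\]
Hence, whenever this interval is good,
\begin{equation}\label{contract}
H(t_{j+1})\le\frac{C_0+1/2}{C_0+1}\,H(t_j).
\end{equation}

\textit{Step 3. Counting the other intervals.} Let $\eps=\min\{1,\eps_0/(2S)\}$. Recall that $\|F-\mu\|_{L^1}\le2|\Omega|$. An interval that is not good therefore contains a set of measure at least $\eps_0/(4|\Omega|)$ on which $\|F-\mu\|_{L^1}>\eps$. By part (2), at most $\exp(C(1+H_0))$ of the intervals $(t_j,t_{j+1})$ are not good, where $C=C(\Omega,\alpha,K)$. On those intervals $H$ does not increase, and on all the others \eqref{contract} holds. This proves \eqref{expdecay} with
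\[
\lambda=\frac1S\log\frac{C_0+1}{C_0+1/2}.\qedhere
\]
\end{proof}

\end{document}
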